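# Tamagawa numbers of fibred spaces: a mean value formula

Claude

*Autonomous unpublished manuscript*

## Introduction

This article is about the leading constant in Manin's conjecture, and about its behaviour when one variety is fibred over another.

Let $X$ be a Fano variety over a number field $F$, with an adelic metric on its canonical sheaf. Outside a suitable exceptional set, the number of rational points of anticanonical height at most $H$ is expected to be equivalent to $\alpha(X)\theta(X)H(\log H)^{\operatorname{rk}\operatorname{Pic}X-1}$ ([FMT], [Pe], [BT]; see [M] for recent progress on equivariant compactifications). The factor $\alpha(X)$ is read off the effective cone. The arithmetic factor is

$$\theta(X)=\#(\operatorname{Br}X/\operatorname{Br}_0X)\cdot\tau_X\big(X(\mathbf A)^{\operatorname{Br}}\big),$$

where $\tau_X$ is Peyre's Tamagawa measure. We use the whole Brauer group, in the spirit of [LRS] and [LSa]. If $\operatorname{Br}\bar X=0$, the first factor is the usual $\beta(X)$.

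Chambert-Loir and Tschinkel [CT1, §2.5] proved the product formula $\tau(Y)=\tau(X)\tau(B)$ for Tamagawa numbers. There $Y\to B$ is the bundle with fibre $X$ attached to a Zariski-locally trivial torsor, and the metric comes from an arithmetic torsor. This formula accounts for the constant in the going-up theorems for toric bundles ([ST], [CT2], and [Fa] for a motivic version).

In that setting all the rational fibres are isomorphic. In a general fibration, such as a pencil of cubic surfaces, they are not. The number $\theta(Y_b)$ then involves an Artin $L$-value whose conductor grows with $b$. It also involves Brauer classes which need not come from $Y$, or even from the generic fibre. The question of its variation is raised in [BT, §3.5], and bounds for diagonal cubic surfaces are given in [EJ]. We show that the product formula survives, provided that the constant of the fibre is replaced by its mean value.

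**Theorem.** *Let $Y$ be a smooth projective geometrically integral variety over $F$. Let $\pi:Y\to\mathbf P^n$ be a flat morphism whose generic fibre is rationally connected, or merely admissible (1.1.1). Assume that the fibres over the points of codimension $1$ are geometrically integral, and that those over the points of codimension $2$ have a smooth point. Give $\omega_{\mathbf P^n}$ its standard adelic metric, $\omega_Y$ any adelic metric, and the smooth fibres the quotient metric. Put $\theta(Y_b)=0$ if $Y_b$ is singular.*

*(a) If all the fibres have rational singularities, then*

$$\lim_{T\to\infty}\ \frac{1}{\#\{b\in\mathbf P^n(F):H(b)\le T\}}\sum_{H(b)\le T}\theta(Y_b)=\frac{\theta(Y)}{\theta(\mathbf P^n)}.\tag{$*$}$$

*(b) If the fibres over the points of codimension $1$ have rational singularities, then $\theta(Y_b)$ has a limit law, whose mean is $\theta(Y)/\theta(\mathbf P^n)$.*

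*(c) With no further assumption on the singularities, $(*)$ holds for the underlying measures, tested against continuous functions with compact support in $V(\mathbf A)$. Here $V\subset Y$ is the open subset defined in 1.2.2, and $V(\mathbf A)$ has full measure in $Y(\mathbf A)$.*

These statements are unconditional. We prove them for every base satisfying explicit geometric and equidistribution hypotheses (1.4.2 and 2.1.1), which we verify for $\mathbf P^n$. Over an arbitrary admissible base there is also an exact adelic formula (1.3.1), which is the direct generalization of that of [CT1]. Finally, we prove $(*)$ for the families of diagonal Fano hypersurfaces over $\mathbf Q$, which fall outside (a). Diagonal cubic surfaces show that the formula is false without the order of the Brauer group.

The first part is geometric. It sorts the Brauer classes of a typical fibre into three kinds: those which come from $Y$, those which ramify along a divisor of the base, and the others. The residue method and the hypotheses in codimensions $1$ and $2$ are those of Bright, Browning and Loughran [BBL] (see also [Br]), whose further assumptions exclude non-zero unramified classes. We show that a class of the third kind lives on the universal torsor of the base, where it transforms under a non-trivial Hecke character. The description of the Brauer groups of the fibres follows ideas of [Ha] and [HW, §4].

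The second part is analytic. A theorem of Lemke Oliver and Smith [LOS] allows us to replace almost all the $L$-values by short Euler products. We treat these by the method of moments, as in [GS]. The classes of the second and third kinds then cancel on average. Rational singularities prevent mass from escaping, by [AA], [Re] and [CGH].

Two limitations remain. First, some hypothesis in codimension $1$ is necessary. If such a fibre is irreducible but not geometrically integral, almost all $Y_b$ have no adelic point [LSm]. If it is reducible, one expects a power of $\log T$, which we do not establish. Second, we cannot prove $(*)$ for arbitrary singularities. In that generality $\theta(Y_b)$ is sensitive to high powers of large primes dividing a discriminant of arbitrary degree.

## Notations and conventions

We write $\mathbf A$ for the adèles of $F$ and $\Gamma$ for its absolute Galois group. For a finite place $v$, the ring of integers of $F_v$ is $\mathfrak o_v$, and its residue field $k_v$ has $q_v$ elements. Haar measures give volume $1$ to $\mathfrak o_v$ and to $\mathbf A/F$. Sums and products over places are taken by increasing $q_v$. For an Artin representation $P$, we denote by $L^*(1,P)$ the leading coefficient of $L(s,P)$ at $s=1$, and we put $L_v=1$ at infinite places.

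From now on a *variety* is smooth, quasi-projective and geometrically integral. Cohomology with torsion coefficients is étale. We put $\Lambda=\mathbf Q/\mathbf Z(1)$ and $\mathbf e(t)=e^{2\pi it}$, and $\operatorname{Br}_0$ is the group of constant Brauer classes.

The letter $S$ denotes a sufficiently large finite set of places, containing the infinite ones. Outside $S$ the data are spread out to models, denoted by the same letters, which define the metrics. We put $S_z=S\cup\{v:q_v\le z\}$. Implied constants may depend on the data, but not on $v$, $b$, $z$ or $T$.

## 1. Fibred spaces

### 1.1. Tamagawa measures

**Definition 1.1.1.** A projective variety $X$ over a field of characteristic $0$ is *admissible* if $\mathrm H^1(X,\mathcal O_X)=\mathrm H^2(X,\mathcal O_X)=0$ and $\operatorname{Pic}\bar X$ is torsion-free.

Rationally connected varieties are admissible. If $X$ is admissible, then $\mathrm H^1(\bar X,\Lambda)=0$, the group $\operatorname{Pic}\bar X$ is free of finite rank, and $\operatorname{Br}\bar X$ is finite. Kummer theory gives an exact sequence

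$$0\to\operatorname{Pic}\bar X\otimes\mathbf Q/\mathbf Z\to\mathrm H^2(\bar X,\Lambda)\to\operatorname{Br}\bar X\to0 .$$

**1.1.2.** Let $X$ be a variety over $F$ with $\operatorname{Pic}\bar X$ finitely generated. An adelic metric on $\omega_X$ defines measures $\mu_{X,v}$ on the spaces $X(F_v)$. When the product converges, as it does for admissible $X$, we obtain on $X(\mathbf A)$ the measure

$$\tau_X=L^*(1,\operatorname{Pic}\bar X)\prod_vL_v(1,\operatorname{Pic}\bar X)^{-1}\mu_{X,v}.$$

If moreover $\operatorname{Br}X/\operatorname{Br}_0X$ is finite, we put

$$\theta_X=\sum_{\alpha\in\operatorname{Br}X/\operatorname{Br}_0X}\mathbf e(\langle\alpha,\cdot\rangle)\,\tau_X,\qquad\langle\alpha,y\rangle=\sum_v\operatorname{inv}_v\alpha(y_v).$$

By orthogonality of characters, $\theta_X$ is a positive measure of total mass $\theta(X)$.

### 1.2. Constructions

**Situation 1.2.1.** Let $B$ be an admissible variety of dimension $n\ge1$ with $B(\mathbf A)\ne\emptyset$. Let $\pi:V\to B$ be a smooth morphism of varieties, of relative dimension $d$. We assume that:

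- the generic fibre $V_\eta$ is admissible;
- the non-empty fibres are geometrically integral;
- the complement of $B^\circ=\pi(V)$ has codimension at least $2$.

We fix adelic metrics on $\omega_V$ and $\omega_B$, hence on $\omega_{V/B}$. For $b\in B(F_v)$ they define a measure $\mu_b$ on $V_b(F_v)$, and $\mu_{V,v}=\int\mu_b\,d\mu_{B,v}(b)$. We also fix a dense open subset $U\subset B^\circ$ over which $\pi$ is projective. The fibres over $U$ are admissible.

**Situation 1.2.2.** Let $B$ be as above. Let $Y$ be a projective variety and $\pi:Y\to B$ a flat morphism, with admissible generic fibre and geometrically integral fibres in codimension $1$. Fix adelic metrics on $\omega_Y$ and $\omega_B$. Let $B^\circ$ be the open set of points whose fibre is geometrically integral, $V$ the smooth locus of $\pi$ over $B^\circ$, and $U$ the set of points whose fibre is smooth.

This is a case of 1.2.1. Since $Y\setminus V$ has codimension at least $2$, we have $\operatorname{Pic}\bar Y=\operatorname{Pic}\bar V$ and $\operatorname{Br}Y=\operatorname{Br}V$, and $\mu_{Y,v}(Y(F_v)\setminus V(\mathfrak o_v))\ll q_v^{-2}$. Hence $V(\mathbf A)$ has full measure in $Y(\mathbf A)$, and $\theta(V)=\theta(Y)$.

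**1.2.3. Monodromy.** In Situation 1.2.1, put $M=\mathrm H^2(V_{\bar\eta},\Lambda)$ and $P=\operatorname{Pic}V_{\bar\eta}\otimes\mathbf Q$. Let $G$ be the image of $\pi_1(U)$ in $\operatorname{Aut}M$. It is finite. Indeed, the actions on $\operatorname{Pic}V_{\bar\eta}$ and $\operatorname{Br}V_{\bar\eta}$ have finite image, and $\operatorname{Hom}(\operatorname{Br}V_{\bar\eta},\operatorname{Pic}V_{\bar\eta}\otimes\mathbf Q/\mathbf Z)$ is finite.

Let $G^0$ be the image of $\pi_1(\bar U)$, so that $G/G^0$ is a quotient of $\Gamma$. Decompose the $G$-module $P$ as $P_0\oplus P_1$, with $P_0=P^{G^0}$. Since the fibres in codimension $1$ are geometrically integral and $V_\eta$ is proper, the sequence

$$0\to\operatorname{Pic}\bar B\to\operatorname{Pic}\bar V\to\operatorname{Pic}V_{\bar F(B)}\to0$$

is exact. Therefore $\operatorname{Pic}\bar V\otimes\mathbf Q\simeq(\operatorname{Pic}\bar B\otimes\mathbf Q)\oplus P_0$ as representations of $\Gamma$.

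A point $b\in U(F)$ gives a homomorphism $\rho_b:\Gamma\to G$, with image $G_b$. Smooth proper base change identifies $\mathrm H^2(\bar V_b,\Lambda)$ with $M$, on which $\Gamma$ acts through $\rho_b$. Passing to Tate modules, we get $\operatorname{Pic}\bar V_b\otimes\mathbf Q\simeq P_0\oplus P_{1,b}$, where $P_{1,b}=P_1\circ\rho_b$.

Put $\lambda_v=L_v(1,P_0)^{-1}$. For $v\notin S$ and $x\in B(k_v)$, put

$$s_v(x)=\lambda_v\,q_v^{-d}\,\#V_x(k_v).$$

Let $a_v(x)$ be the trace of $\mathrm{Frob}_x$ on $P_1$ if $x\in U(k_v)$, and $0$ otherwise. Functions on $B(k_v)$ are also viewed as functions on $B(F_v)$, by reduction.

**Lemma 1.2.4.** *We have $s_v=1+a_v/q_v+O(q_v^{-3/2})$ on $U(k_v)$, $s_v=1+O(q_v^{-1/2})$ on $B^\circ(k_v)$, and $s_v=0$ elsewhere. The means over $B(k_v)$ of $a_v$, $s_v-1$ and $(s_v-1)^2$ are respectively $O(q_v^{-1/2})$, $O(q_v^{-3/2})$ and $O(q_v^{-2})$.*

*Proof.* A geometric fibre over $U(k_v)$ has $\mathrm H^1(\mathbf Q_\ell)=0$ and $\mathrm H^2(\mathbf Q_\ell(1))=P\otimes\mathbf Q_\ell$. The first estimate thus follows from the trace formula, Poincaré duality and Deligne's theorem. The second is the Lang–Weil estimate.

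By the Chebotarev theorem over finite fields, the elements $\mathrm{Frob}_x$ are equidistributed, with error $O(q_v^{-1/2})$, in the coset of $G^0$ given by $\mathrm{Frob}_v$. The character of $P_1$ has mean zero on each such coset, which gives the mean of $a_v$. Finally, the complements of $U(k_v)$ and $B^\circ(k_v)$ have densities $O(q_v^{-1})$ and $O(q_v^{-2})$. ∎

### 1.3. Integration along the fibres

Call a function on $V(\mathbf A)$ *standard* if, for some large $S$, it has the form $f=f_S\otimes\bigotimes_{v\notin S}\mathbf 1_{V(\mathfrak o_v)}$, with $f_S$ continuous and compactly supported. For $b\in B(\mathbf A)$ we then put

$$I_f(b)=L^*(1,P_0)\int f_S\prod_{v\in S}\lambda_v\,d\mu_{b_v}.$$

Since $\pi$ is a submersion, $I_f$ is continuous, hence bounded.

**Theorem 1.3.1.** *In Situation 1.2.1, the product $\tau_b=L^*(1,P_0)\prod_v\lambda_v\mu_{b_v}$ converges for $\tau_B$-almost every $b\in B(\mathbf A)$. The product defining $\tau_V$ converges, and*

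$$\tau_V=\int_{B(\mathbf A)}\tau_b\,d\tau_B(b).$$

*If $b\in U(F)$ and $G_b=G$, then $\tau_b$ converges and equals $\tau_{V_b}$.*

*Proof.* For the probability measure proportional to $\tau_B$, the reductions of $b$ modulo the places $v\notin S$ are independent and uniform. By 1.2.4 and Kolmogorov's theorem, the series $\sum(s_v-1)$ and $\sum(s_v-1)^2$ converge almost surely. Hence so does $\prod s_v$. Its partial products are bounded in $L^2$, so it also converges in $L^1$.

For standard $f$ we have $\tau_b(f)=I_f(b)\prod_{v\notin S}s_v(b)$. We integrate the partial products and pass to the limit. The local Fubini formula and the decomposition of $\operatorname{Pic}\bar V\otimes\mathbf Q$ give $\tau_V(f)$.

If $G_b=G$, then $P_{1,b}$ has no invariants. Its Euler product therefore converges at $s=1$ to $L(1,P_{1,b})\ne0$, which proves the last assertion. ∎

**Remark 1.3.2.** Let $Y$ be a bundle as in [CT1], with fibre $X$ and structure group $\mathbf G$, and trivialize it over a dense open subset of $B$. By the local computation in [CT1, §2.4], $\tau_b$ is the pull-back of $\tau_X$ by an element $g_b\in\prod_v\mathbf G(F_v)$. The theorem gives

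$$\tau_Y\big(\overline{Y(F)}\big)=\int_{\overline{B(F)}}\tau_X\big(g_b\,\overline{X(F)}\big)\,d\tau_B(b).$$

This is the formula $\tau(Y)=\tau(X)\tau(B)$ as soon as the $g_b$ preserve the volume of $\overline{X(F)}$. That point is implicit in [CT1]. It holds, for example, if $\mathbf G$ or $X$ satisfies weak approximation.

### 1.4. Brauer groups

For an abelian group $A$, let $A/\mathrm{div}$ be its quotient by its maximal divisible subgroup.

**Lemma 1.4.1.** *Let $X$ be admissible over a field $K$, and let $A$ be the group of Galois invariants of $\mathrm H^2(\bar X,\Lambda)$. There is an exact sequence*

$$\operatorname{Br}K\to\mathrm H^2(X,\Lambda)\to A\to\mathrm H^3(K,\Lambda).$$

*It induces an injection of $\operatorname{Br}X/\operatorname{Br}_0X$ into the finite group $A/\mathrm{div}$. This injection is bijective if $K$ is a number field.*

*Proof.* The sequence comes from the Hochschild–Serre spectral sequence, since $\mathrm H^1(\bar X,\Lambda)=0$. The group $\operatorname{Br}X$ is the quotient of $\mathrm H^2(X,\Lambda)$ by $\operatorname{Pic}X\otimes\mathbf Q/\mathbf Z$. The image of the latter group in $A$ is divisible. It has finite index, because $\operatorname{Pic}X\otimes\mathbf Q$ is the space of invariants of $\operatorname{Pic}\bar X\otimes\mathbf Q$, and because $\mathrm H^1(K,\operatorname{Pic}\bar X)$ and $\operatorname{Br}\bar X$ are finite. For a number field, $\mathrm H^3(K,\Lambda)=\mathrm H^3(K,\mathbf G_m)=0$. ∎

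Thus $\operatorname{Br}V_b/\operatorname{Br}_0V_b=M^{G_b}/\mathrm{div}$ for $b\in U(F)$. These groups have bounded order. When $G_b=G$, they are equal to

$$\mathfrak B=M^G/\mathrm{div}.$$

**Hypotheses 1.4.2.** For the rest of the article we assume, in addition to 1.2.1:

1. $\operatorname{Pic}B=\operatorname{Pic}\bar B$, $\operatorname{Br}\bar B=0$ and $\mathrm H^3(\bar B,\Lambda)=0$;
2. for each point of codimension $2$ of $B$, the morphism $V\to B$ has a section over the punctured spectrum of the strict henselization at that point.

The first condition holds for $\mathbf P^n$. By 1.4.1 it implies $\operatorname{Br}B=\operatorname{Br}_0B$, so that $\theta_B=\tau_B$. In Situation 1.2.2, the second holds if the fibres of $Y$ in codimension $2$ have a smooth point: take a section through that point.

Let $L_1,\dots,L_r$ be a basis of $\operatorname{Pic}B$ and $\mathcal T\to B$ the associated $\mathbf G_m^r$-torsor. Put $\mathcal V=V\times_B\mathcal T$.

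**Proposition 1.4.3.** *The map $\operatorname{Br}V/\operatorname{Br}_0V\to\mathfrak B$ is injective.*

*Proof.* By 1.4.1, a class in the kernel agrees on $V_\eta$ with some $\beta\in\operatorname{Br}F(B)$. The residue of $\beta$ at a point of codimension $1$ vanishes in the function field of the fibre. That fibre is geometrically integral, so the residue is zero. Hence $\beta\in\operatorname{Br}B=\operatorname{Br}_0B$. ∎

**Lemma 1.4.4.** *If $W\to B$ is smooth, the map $\mathrm H^i(W,\mathbf Z/N)\to\mathrm H^i(V_W,\mathbf Z/N)$ is bijective for $i=0,1$. In particular $\pi_*\Lambda=\Lambda$ and $R^1\pi_*\Lambda=0$, and the same holds after smooth base change.*

*Proof.* We may assume $W$ connected. As the generic fibre is geometrically connected, only surjectivity for $i=1$ needs proof. A class on $V_W$ vanishes on the geometric generic fibre. On the generic fibre it therefore comes from the function field of $W$. Since $V_W\to W$ is smooth and its image contains all points of codimension $1$, the latter class is unramified at these points. By purity it extends to $W$. The pull-back of this extension agrees with the given class generically, hence everywhere. ∎

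**1.4.5. Residues.** Let $m\in M^G$ be killed by $N$. Since $M[N]=\mathrm H^2(V_{\bar\eta},\mu_N)$, it is a section of $\mathcal R=R^2\pi_*\mu_N$ over $U$.

Let $D$ be a point of codimension $1$ of $B$, and $O$ the strict henselization at $D$, with fraction field $K$ and residue field $k$. As $K$ has cohomological dimension $1$, the group $\mathrm H^2(V_K,\mu_N)$ consists of the $\operatorname{Gal}(\bar K/K)$-invariants of $M[N]$, so it contains $m$. The Gysin sequence reads

$$0\to\mathrm H^2(V_O,\mu_N)\to\mathrm H^2(V_K,\mu_N)\xrightarrow{\ \partial_D\ }\mathrm H^1(V_k,\mathbf Z/N).$$

It is exact on the left because $V_k$ is a connected principal divisor. We call $m$ *ramified* if $\partial_Dm\ne0$ for some $D$.

**Proposition 1.4.6.** *Let $m\in M^G$ be unramified. There exist a class $\alpha\in\mathrm H^2(\mathcal V,\Lambda)$, inducing $m$ on the geometric fibres over $\mathcal T|_U$, and classes $\chi_1,\dots,\chi_r\in\mathrm H^1(F,\mathbf Q/\mathbf Z)$, such that*

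$$\operatorname{inv}_v\alpha(y,t\tilde b)=\operatorname{inv}_v\alpha(y,\tilde b)+\sum_i\operatorname{inv}_v(\chi_i,t_i)$$

*for all $v$, all $(y,\tilde b)\in\mathcal V(F_v)$ and all $t\in(F_v^\times)^r$. If all the $\chi_i$ vanish, the class of $m$ in $\mathfrak B$ comes from $\operatorname{Br}V$.*

*Proof.* *Extension of $m$.* Let $j$ be the inclusion of $U$ in $B^\circ$. By 1.4.5, the map $\mathcal R\to j_*j^*\mathcal R$ is injective on the stalks in codimension at most $1$, and there its image contains $m$. These sheaves are constructible. Hence $m$ extends to a section of $\mathcal R$ over an open set $B'$, with $U\subset B'\subset B^\circ$, whose complement has codimension at least $2$.

By 1.4.4, the Leray spectral sequence gives an exact sequence

$$\mathrm H^2(V_{B'},\Lambda)\to\mathrm H^0(B',R^2\pi_*\Lambda)\xrightarrow{\ \mathrm{ob}\ }\mathrm H^3(B',\Lambda)\to\mathrm H^3(V_{B'},\Lambda),$$

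and a compatible one over $\mathcal T|_{B'}$.

*Vanishing of the obstruction on $\mathcal T$.* By cohomological purity, a class in $\mathrm H^3(B',\Lambda)$ extends to $B$ if its residues at the points of codimension $2$ vanish. These residues lie in $\Lambda(-2)$ and are computed on the punctured strict henselizations. The class $\mathrm{ob}(m)$ dies on $V_{B'}$, so by 1.4.2 (2) it dies on each of these punctured spectra. It therefore extends to $B$.

By 1.4.2 (1) and the Hochschild–Serre spectral sequence, $\mathrm H^3(B,\Lambda)$ embeds in $\mathrm H^1(F,\mathbf Q/\mathbf Z)\otimes\operatorname{Pic}B$. It is thus generated by cup products $\chi\cup c_1(L_i)$, and these vanish on $\mathcal T$. Consequently $m$ lifts to a class on the part of $\mathcal V$ above $B'$. By purity this class extends to $\alpha\in\mathrm H^2(\mathcal V,\Lambda)$.

*Transformation law.* The scheme $\mathcal V$ is the complement of the coordinate hyperplanes in the vector bundle $E=\bigoplus\pi^*L_i$ over $V$. The residue of $\alpha$ along the $i$-th hyperplane lies in $\mathrm H^1(V\times_B\mathcal T_i,\mathbf Q/\mathbf Z)$, where $\mathcal T_i$ is the torsor attached to $(L_j)_{j\ne i}$. Now $\bar{\mathcal T}_i$ has only constant units and a torsion-free Picard group, so $\mathrm H^1(\bar{\mathcal T}_i,\mathbf Q/\mathbf Z)=0$. By 1.4.4, the residue is a constant class $\chi_i$.

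Let $W\subset B$ be an open set trivializing the $L_i$, with fibre coordinates $t_i$. We normalize the symbol $(\chi_i,t_i)$ to have residue $\chi_i$. Then $\alpha-\sum_i(\chi_i,t_i)$ extends to $V_W\times\mathbb A^r$, hence comes from $V_W$. This gives the formula. If all the $\chi_i$ vanish, then $\alpha$ extends to $E$, hence comes from $V$. ∎

**Proposition 1.4.7.** *Let $m\in M^G$ be ramified. For $v$ in a set of places of positive density, there is a compact open subset $W_v\subset U(F_v)$, of measure $\gg q_v^{-1}$, with the following property. If $b\in W_v$ and $\alpha\in\mathrm H^2(V_b,\Lambda)$ induces $m$, then*

$$\int_{V_b(F_v)\cap V(\mathfrak o_v)}\mathbf e(\operatorname{inv}_v\alpha(y))\,d\mu_b(y)\ll q_v^{-1/2}.$$

*Proof.* Choose $D$ with $\partial_Dm\ne0$. Descending from the strict henselization, we find:

- an étale morphism $B_1\to B^\circ$, with $B_1$ affine and integral;
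- a function $t$ on $B_1$ whose zero scheme $D_1$ is smooth, irreducible, lies over $D$, and has as support the preimage of $B\setminus U$;
- a class $\alpha_1\in\mathrm H^2(V_{B_1\setminus D_1},\mu_N)$ inducing $m$, whose residue $\xi\in\mathrm H^1(V_{D_1},\mathbf Z/N)$ is non-zero on the geometric generic fibre over $D_1$.

After shrinking $B_1$ and spreading out, $\xi$ is non-zero on every geometric fibre over the model of $D_1$.

Let $W_v$ be the image of the set of points $b_1\in B_1(\mathfrak o_v)$ such that $t(b_1)$ is a uniformizer. If $v$ is large and splits completely in the field of constants of $D_1$, then $\#D_1(k_v)\gg q_v^{n-1}$. An étale map preserves the measure locally and has fibres of bounded size. So $W_v$ has measure $\gg q_v^{-1}$.

Let $b$ be the image of such a point $b_1$, and $x\in D_1(k_v)$ the reduction of $b_1$. By 1.4.1, $\alpha$ differs by a constant from the restriction of $\alpha_1$, so we may assume that they are equal. If $y\in V(\mathfrak o_v)$ lies above $b$, the point $(y,b_1)$ meets $V_{D_1}$ transversally. Hence $\operatorname{inv}_v\alpha(y)=\pm\xi(\mathrm{Frob}_{\bar y})/N$, where $\bar y$ is its reduction and the sign depends only on conventions. The integral is therefore

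$$q_v^{-d}\sum_{\bar y\in V_x(k_v)}\mathbf e\big(\pm\xi(\mathrm{Frob}_{\bar y})/N\big).$$

This character is geometrically non-trivial. The Lang–Weil estimate for the twists of the covering defined by $\xi$ gives the bound, uniformly in $x$ and $v$. ∎

## 2. Mean values

### 2.1. Equidistribution on the base

Let $(B_T)$ be a family of finite non-empty subsets of $B(F)$, the points of $B_T$ having height at most $T^{O(1)}$ for some ample height. We write $\mathrm E_T$ and $\Pr_T$ for averages and proportions over $B_T$.

Let $\chi$ be a character of finite order of $(\mathbf A^\times/F^\times)^r$. A *$\chi$-function* is a continuous function $\varphi$ on $\mathcal T(\mathbf A)$ such that $\varphi(t\tilde b)=\chi(t)\varphi(\tilde b)$. It is bounded, and it induces a function on $B(F)=\mathcal T(F)/(F^\times)^r$. The sums of such functions are of the same nature as the Arakelov $L$-functions of [CT1, §1.4].

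**Hypotheses 2.1.1.** We assume the following in the rest of the article.

- **(E1)** For each $\chi$-function $\varphi$, the average $\mathrm E_T\varphi$ tends to $\theta(B)^{-1}\int\varphi\,d\tau_B$ if $\chi=1$, and to $0$ otherwise.
- **(E2)** There is $\gamma>0$ such that, for squarefree ideals $\mathfrak q$ prime to $S$ of norm at most $T^\gamma$, the law of $b\bmod\mathfrak q$ is within $O(T^{-\gamma})$, in total variation, of the uniform law on $\prod_{v\mid\mathfrak q}B(k_v)$.
- **(E3)** If $Z\subset B$ is closed of codimension at least $2$, then
$$\lim_{z\to\infty}\limsup_{T\to\infty}\Pr\nolimits_T\big(b\bmod v\in Z\text{ for some }v\notin S_z\big)=0 .$$

**Proposition 2.1.2.** *These hypotheses hold for $B=\mathbf P^n$ with its standard metric, and $B_T=\{b:H(b)\le T\}$, where $H(x)=\prod_v\max_i|x_i|_v$.*

*Proof.* Condition (E3) is Ekedahl's sieve; see [BBL, §3] for number fields.

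Put $g=[F:\mathbf Q]$ and fix ideals $\mathfrak a$ representing the ideal classes. By [Sc], up to roots of unity, the points of $B_T$ correspond to the vectors $x\in\mathfrak a^{n+1}$ which generate $\mathfrak a$ and lie in $(T\,\mathrm N\mathfrak a)^{1/g}\mathcal D$. Here $\mathcal D$ is a fixed bounded set with Lipschitz-parametrizable boundary.

The number of points of a coset of $(\mathfrak{ac})^{n+1}$ in this region is its volume divided by the covolume, with error $O(1+(T/\mathrm N\mathfrak c)^{n+1-1/g})$. We apply Möbius inversion, which involves only ideals of norm at most $T$. It shows that, for any $\mathfrak q$, the primitive classes modulo $\mathfrak{aq}$ all contain the same number of vectors, up to $O(T^{n+1-1/g}\log T)$. Since $\#B_T\asymp T^{n+1}$, this gives (E2) with $\gamma=1/(g(n+3))$.

The same count applies to Jordan-measurable subsets of $\mathcal D$. Thus the vectors $x$, multiplied by $T^{-1/g}$ at the infinite places, become equidistributed for the natural measure on $\{x\in\mathcal T(\mathbf A):H(x)\le1\}/F^\times$. A $\chi$-function is insensitive to this rescaling. The measure is invariant under the idèles of norm $1$, and its image in $\mathbf P^n(\mathbf A)$ is proportional to $\tau_{\mathbf P^n}$ (see [Pe]). A non-trivial character of finite order is non-trivial on the idèles of norm $1$, so (E1) follows. ∎

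We say that functions $u_z$ on $B(F)$ *tend to $0$ in probability* if $\lim_z\limsup_T\Pr_T(|u_z|>\varepsilon)=0$ for every $\varepsilon>0$. They need only be defined on subsets of $B_T$ whose proportion tends to $1$.

We shall use the following consequence of the completeness of the Lévy–Prokhorov metric. If each $u_z$ has a limit law as $T\to\infty$, and $u-u_z$ tends to $0$ in probability, then $u$ has a limit law, which is the limit of those of the $u_z$.

### 2.2. Short Euler products

A place $v\notin S$ is *bad* for $b\in U(F)$ if $b\bmod v\notin U$. If $b\in B_T\cap U(F)$, the product of the norms of the bad places is $T^{O(1)}$. There are thus $O(\log T)$ of them, and $\sum_{v\text{ bad}}q_v^{-c}\ll(\log T)^{1-c}$ for $0<c<1$.

**Lemma 2.2.1.** *Let $0<c\le1/2$. For $v\notin S$, let $\ell_v$ be a real function on $B(k_v)$ which is $O(q_v^{-1})$ on $U(k_v)$, is $O(q_v^{-c})$ everywhere, and has mean $O(q_v^{-1-c})$. Fix $A>0$, and put $Q=(\log T)^A$ and*

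$$\mathcal L_z(b)=\sum_{v\notin S_z,\ q_v\le Q}\ell_v(b).$$

*Then, for $z\ge1$ and $u\in\mathbf R$,*

$$\limsup_T\mathrm E_T\,\mathcal L_z^2\ll z^{-c},\qquad\limsup_T\mathrm E_T\big(\mathbf 1_{U(F)}e^{u\mathcal L_z}\big)\ll_u1 .$$

*Proof.* Let $\mathcal L_z^*$ be the same sum, formed with independent uniform points of the sets $B(k_v)$. The mean of $\ell_v^2$ is $O(q_v^{-1-c})$. Hence $\mathrm E(\mathcal L_z^*)^2\ll z^{-c}$ and $\mathrm E\cosh(u\mathcal L_z^*)\ll_u1$.

Put $k_0=(\log T)^{1-c/2}$. For any constant $C$ we have $(CQ)^{k_0}=T^{o(1)}$. Expanding the $k$-th power and using (E2), we get

$$\mathrm E_T\,\mathcal L_z^k=\mathrm E(\mathcal L_z^*)^k+O(T^{-\gamma/2})\qquad(k\le k_0).$$

The case $k=2$ is the first assertion.

On $B_T\cap U(F)$ we have $|\mathcal L_z|\ll\log Q+(\log T)^{1-c}=o(k_0)$. For large $T$ we thus have, on this set,

$$\cosh(u\mathcal L_z)\le1+\sum_{2j\le k_0}\frac{(u\mathcal L_z)^{2j}}{(2j)!}.$$

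The right side is non-negative on all of $B_T$. Its average is at most $1+\mathrm E\cosh(u\mathcal L_z^*)+o(1)$. ∎

### 2.3. Artin $L$-functions

We use the following form of [LOS, Definition 1.8 and Theorem 1.9].

**Theorem 2.3.1** (Lemke Oliver–Smith). *Fix $k\ge2$ and $0<\varepsilon<1$. There is $c>0$ such that, for $\Delta\ge3$, all but $O(\Delta^{2\varepsilon})$ of the non-trivial Galois extensions $K/F$ of degree at most $k$ and absolute discriminant at most $\Delta$ have the following property. For every faithful irreducible character $\psi$ of $\operatorname{Gal}(K/F)$ and every $x\ge(\log\Delta)^{2+k/(2\varepsilon)}$,*

$$\Big|\sum_{q_v\le x,\ v\text{ unramified}}\psi(\mathrm{Frob}_v)\Big|\le\frac{x}{\log x}\exp(-c\sqrt{\log x}).$$

**Proposition 2.3.2.** *There are $\delta>0$, $A_0>0$ and subsets $B'_T\subset B_T\cap U(F)$, of proportion $1-O(T^{-\delta})$, with the following properties. For $b\in B'_T$ we have $G_b=G$. For fixed $A\ge A_0$ we have, uniformly on $B'_T$,*

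$$\sum_{q_v>(\log T)^A}a_v(b)/q_v=o(1).$$

*Proof.* We begin with a sieve. Let $\Sigma$ be the set of places with $\frac12T^{\gamma/2}<q_v\le T^{\gamma/2}$ whose Frobenius in $G/G^0$ lies in a given conjugacy class. For $v\in\Sigma$, let $\Omega_v\subset B(k_v)$ have density at least $1/(2\#G)$.

Consider the number of $v\in\Sigma$ with $b\bmod v\in\Omega_v$. By (E2), its mean square deviation from the sum of the densities is $O(\#\Sigma+(\#\Sigma)^2T^{-\gamma})$. Also $\#\Sigma\gg T^{\gamma/2}/\log T$. By Chebyshev's inequality, the proportion of points $b$ which avoid every $\Omega_v$ is $O(T^{-\gamma/3})$, uniformly in the sets $\Omega_v$.

Given a conjugacy class $C$ of $G$, apply this with the image of $C$ in $G/G^0$ and with $\Omega_v=\{x\in U(k_v):\mathrm{Frob}_x\in C\}$. Outside a proportion $O(T^{-\gamma/3})$, the point $b$ lies in $U(F)$ and $G_b$ meets every conjugacy class. Then $G_b=G$, by Jordan's lemma.

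Let $\psi$ be an irreducible constituent of $P_1\otimes\mathbf C$. Its kernel does not contain $G^0$. For $b$ as above, let $K_b$ be the extension cut out by $\psi\circ\rho_b$. It is non-trivial, and $\psi$ is a faithful irreducible character of its Galois group. Its degree is bounded, and it ramifies only in $S$ and at bad places. So its discriminant is at most $T^{A_1}$, for a constant $A_1$.

Fix a Galois extension $K/F$, and apply the sieve with the trivial class of $G/G^0$. Take

$$\Omega_v=\begin{cases}\{x\in U(k_v):\mathrm{Frob}_x\notin\ker\psi\}&\text{if $v$ splits completely in $K$,}\\ \{x\in U(k_v):\mathrm{Frob}_x=1\}&\text{otherwise.}\end{cases}$$

If $K_b=K$, then $b$ avoids every $\Omega_v$. Hence $\Pr_T(K_b=K)\ll T^{-\gamma/3}$, uniformly in $K$.

The proportion of points $b$ for which $K_b$ is an exception in 2.3.1 is therefore $O(T^{2\varepsilon A_1-\gamma/3})$. We take $\varepsilon$ small and discard these points, for each $\psi$. For the remaining points the estimate follows by partial summation. The bad places contribute $O((\log T)^{1-A})$. ∎

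Let $s'_v$ be equal to $s_v$ on $B^\circ(k_v)$ and to $1$ elsewhere, and put $s'_v=1$ for $v\in S$. We may assume $s'_v\ge1/2$. For $b\in U(F)$, define the absolutely convergent product

$$R(b)=L^*(1,P_{1,b})\prod_vL_v(1,P_{1,b})^{-1}s'_v(b).$$

Put $R(b)=0$ if $b\notin U(F)$. When $G_b=G$, we have $R(b)=\prod_vs'_v(b)$, and we put $R_z(b)=\prod_{v\notin S_z}s'_v(b)$.

**Corollary 2.3.3.** *For every $u>0$, the average $\mathrm E_TR^u$ is bounded. The functions $R_z-1$ tend to $0$ in probability.*

*Proof.* By 1.2.4, the functions $\ell_v=\log s'_v$ satisfy the hypotheses of 2.2.1 with $c=1/2$. Take $A\ge\max(A_0,3)$. The bad places with $q_v>Q$ contribute $O(Q^{-1/2}\log T)=o(1)$ to $\log R_z$. By 1.2.4 and 2.3.2, we therefore have $\log R_z=\mathcal L_z+o(1)$ on $B'_T$. Lemma 2.2.1 now gives the second assertion, and with $z=1$ it bounds the contribution of $B'_T$ to the moments.

For the other points it suffices to show that $R(b)\ll_\varepsilon T^\varepsilon$ for every $\varepsilon>0$. The Euler product is $\ll\exp\big(O(\sum_{v\text{ bad}}q_v^{-1/2})\big)=T^{o(1)}$. The character of $P_{1,b}$ is rational. By Artin's induction theorem, $L^*(1,P_{1,b})$ is thus a product of bounded rational powers of residues of Dedekind zeta functions. The fields involved have bounded degree and discriminant $T^{O(1)}$, so the Brauer–Siegel theorem concludes the proof. ∎

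### 2.4. Convergence of the measures

For $b\in U(F)$, let $\theta_b$ be the measure $\theta_{V_b}$, viewed on $V(\mathbf A)$. Put $\theta_b=0$ for the other rational points. The next result contains part (c) of the theorem of the introduction.

**Theorem 2.4.1.** *Assume 1.2.1, 1.4.2 and 2.1.1. For every continuous function $f$ with compact support on $V(\mathbf A)$,*

$$\lim_{T\to\infty}\mathrm E_T\,\theta_b(f)=\frac{\theta_V(f)}{\theta(B)}.$$

*If $f$ is real and standard, $\theta_b(f)$ has a limit law with this mean.*

*Proof.* The measures are positive, and $f$ is a uniform limit of standard functions supported in a fixed compact set. We may therefore assume that $f$ is standard. For $b\in U(F)$ we have

$$|\theta_b(f)|\ll\tau_{V_b}(|f|)\le I_{|f|}(b)R(b)\ll R(b).$$

By 2.3.3 the second moments are bounded, and the points outside $B'_T$ are negligible.

Choose representatives $m\in M^G$ of the elements of $\mathfrak B$. For the elements coming from $\operatorname{Br}V$, choose them in the image of $\mathrm H^2(V,\Lambda)$. For $b\in B'_T$, Lemma 1.4.1 gives

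$$\theta_b(f)=\sum_mJ_m(b),\qquad J_m(b)=\int f(y)\,\mathbf e(\langle\alpha_{m,b},y\rangle)\,d\tau_b(y),$$

where $\alpha_{m,b}$ is any class in $\mathrm H^2(V_b,\Lambda)$ inducing $m$. We have $|J_m|\ll R$. Put $J_m=0$ outside $B'_T$.

*Ramified classes.* Let $\Sigma$ be a finite set of places outside $S_z$, chosen among those of 1.4.7. If $b\in W_v$ for some $v\in\Sigma$, then $|J_m(b)|\ll z^{-1/2}R(b)$. By (E1), the proportion of the other points tends to a limit at most $\prod_{v\in\Sigma}(1-c/q_v)$, with $c>0$. This is arbitrarily small for suitable $\Sigma$. The Cauchy–Schwarz inequality gives $\limsup_T\mathrm E_T|J_m|\ll z^{-1/2}$. As $z$ is arbitrary, $\mathrm E_T|J_m|\to0$.

*Unramified classes.* Take $\alpha$ and $\chi_i$ as in 1.4.6. If $m$ comes from $V$, take for $\alpha$ a class on $V$, and $\chi_i=0$. Put

$$\chi(t)=\prod_v\chi_v(t_v),\qquad\chi_v(t_v)=\mathbf e\Big(\sum_i\operatorname{inv}_v(\chi_i,t_{i,v})\Big).$$

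By class field theory, $\chi$ is a character of finite order of $(\mathbf A^\times/F^\times)^r$. By 1.4.6, it is non-trivial if the class of $m$ does not come from $\operatorname{Br}V$.

We may assume that, for $v\notin S$, the class $\alpha$ vanishes on $\mathcal V(\mathfrak o_v)$ and $\chi_v$ is unramified. Let $\tilde b\in\mathcal T(\mathbf A)$ lie above $b\in B(\mathbf A)$. For $v\notin S$, choose $t_v$ with $\tilde b_v\in t_v\mathcal T(\mathfrak o_v)$. Then $\mathbf e(\operatorname{inv}_v\alpha(y,\tilde b_v))=\chi_v(t_v)$ for all $y\in V(\mathfrak o_v)$ above $b_v$. Define

$$\varphi(\tilde b)=L^*(1,P_0)\prod_{v\notin S}\chi_v(t_v)\int f_S(y)\,\mathbf e\Big(\sum_{v\in S}\operatorname{inv}_v\alpha(y_v,\tilde b_v)\Big)\prod_{v\in S}\lambda_v\,d\mu_{b_v}(y_v),$$

and put $\varphi_z=\varphi\prod_{v\in S_z\setminus S}s_v$. These are $\chi$-functions, by 1.4.6 and because $\pi$ is a submersion. By (E1) and 1.2.4, $\limsup_T\mathrm E_T|\varphi_z|^2\ll1$, uniformly in $z$.

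For rational $b$, we may take $\alpha_{m,b}=\alpha(\cdot,\tilde b)$ with $\tilde b\in\mathcal T(F)$. If $b\in B'_T$ reduces into $B^\circ$ at every $v\notin S_z$, we obtain

$$J_m(b)=\varphi_z(b)R_z(b).$$

By (E3) and 2.3.3, $J_m-\varphi_z$ tends to $0$ in probability. Since the second moments are bounded,

$$\lim_z\limsup_T\mathrm E_T|J_m-\varphi_z|=0.$$

If $\chi\ne1$, condition (E1) gives $\mathrm E_TJ_m\to0$. If $\alpha$ comes from $V$, then $\varphi_z$ is the partial product which occurs in the proof of 1.3.1 for the standard function $f\,\mathbf e(\langle\alpha,\cdot\rangle)$. In that case (E1) gives

$$\lim_T\mathrm E_TJ_m=\theta(B)^{-1}\int f\,\mathbf e(\langle\alpha,\cdot\rangle)\,d\tau_V .$$

By 1.4.3, each element of $\operatorname{Br}V/\operatorname{Br}_0V$ occurs exactly once. Summing over $m$ proves the formula.

*Limit law.* Let $\Phi_z$ be the real part of the sum of the functions $\varphi_z$ attached to the unramified representatives. It is bounded, and each of its powers is a sum of $\chi$-functions for various $\chi$. By (E1) its moments converge, so it has a limit law. If $f$ is real, $\theta_b(f)-\Phi_z$ tends to $0$ in probability, so $\theta_b(f)$ has a limit law too. Its mean is the limit of the means, because the second moments are bounded. ∎

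### 2.5. Tamagawa numbers

We now place ourselves in Situation 1.2.2, still assuming 1.4.2 and 2.1.1, and pass to total masses. For $b\in U(F_v)$, put $\sigma_v(b)=\mu_b(Y_b(F_v))$ and

$$\kappa_v(b)=\begin{cases}\sigma_v(b)&\text{if }v\in S,\\ \mu_b\big(Y_b(F_v)\setminus V(\mathfrak o_v)\big)&\text{if }v\notin S.\end{cases}$$

For $v\notin S$, it vanishes if $b$ reduces into $U$. For $b\in U(F)$, put

$$\Pi(b)=\prod_v(1+2\kappa_v(b)),\qquad\Pi_z(b)=\prod_{v\notin S_z}(1+2\kappa_v(b)).$$

We set both equal to $1$ outside $U(F)$.

**Proposition 2.5.1.** *Suppose that $\Pi_z-1$ tends to $0$ in probability. Then $\theta(Y_b)$ has a limit law, with mean $\theta(Y)/\theta(B)$. If moreover $\mathrm E_T\Pi^{1+\varepsilon}$ is bounded for some $\varepsilon>0$, then $\theta(Y_b)$ is uniformly integrable and $\mathrm E_T\,\theta(Y_b)\to\theta(Y)/\theta(B)$.*

*Proof.* As $S$ is large, we have $\lambda_v\sigma_v=s_v+\lambda_v\kappa_v\le s'_v(1+2\kappa_v)$ for $v\notin S$. Hence

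$$\theta(Y_b)\ll\tau_{Y_b}(Y_b(\mathbf A))\ll\Pi(b)R(b).$$

Choose an increasing sequence of standard functions $0\le f_j\le1$ which, on any given compact set, equal $1$ for large $j$.

Fix $z$, and compact sets $C_v\subset U(F_v)$ for $v\in S_z$. Consider the points $b$ which lie in $C_v$ for $v\in S_z$ and reduce into $B^\circ$ for $v\notin S_z$. By (E3) and (E1), their proportion is as close to $1$ as we wish if $z$, then the $C_v$, then $T$ are large. For large $j$, the function $f_j$ equals $1$ on $\prod_{v\in S_z}\pi^{-1}(C_v)\times\prod_{v\notin S_z}V(\mathfrak o_v)$. For these points $b$, we then have

$$0\le\theta(Y_b)-\theta_b(f_j)\ll(\Pi_z(b)-1)\,\Pi(b)R(b).$$

The laws of $R$ are tight, by 2.3.3. Those of $\Pi$ are tight, by the hypothesis and because each $\kappa_v$ is bounded on compact subsets of $U(F_v)$. So $\theta(Y_b)-\theta_b(f_j)$ tends to $0$ in probability as $j\to\infty$.

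By 2.4.1, $\theta(Y_b)$ has a limit law $\nu$, which is the limit of the limit laws $\nu_j$ of $\theta_b(f_j)$. For each $C>0$, the integral $\int\min(u,C)\,d\nu_j(u)$ increases to $\int\min(u,C)\,d\nu(u)$. Hence the mean of $\nu$ is

$$\sup_j\theta_V(f_j)/\theta(B)=\theta(Y)/\theta(B).$$

Under the second hypothesis, Hölder's inequality and 2.3.3 bound $\mathrm E_T\,\theta(Y_b)^{1+\varepsilon/2}$. This gives the last assertion. ∎

**2.5.2. Rational singularities.** Consider a flat morphism between smooth varieties whose fibres have rational singularities. We use two results on such morphisms.

1. Over a local field of characteristic $0$, the image of a smooth compactly supported measure has continuous density. This is [AA, Theorem 3.4] in the non-archimedean case and [Re, Theorem 1.11] over $\mathbf R$. The complex case follows by Weil restriction.
2. Let $\phi$ be a dominant morphism of $\mathbf Z$-schemes of finite type such that $\phi_{\mathbf Q}$ is such a morphism, of relative dimension $d'$. Let $x$ be a $\mathbf Z/p^k$-point of the target, with reduction $\bar x$ modulo $p$. By [CGH, Theorem A], uniformly in $p$, $k$ and $x$,
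$$p^{-kd'}\#\phi^{-1}(x)=p^{-d'}\#\phi^{-1}(\bar x)+O(1/p).$$

The next theorem contains parts (a) and (b) of the theorem of the introduction.

**Theorem 2.5.3.** *Assume 1.2.2, 1.4.2 and 2.1.1. If the fibres over the points of codimension $1$ have rational singularities, $\theta(Y_b)$ has a limit law, with mean $\theta(Y)/\theta(B)$. If all the fibres have rational singularities, all its positive moments converge to those of the limit law, and in particular*

$$\theta(Y)=\theta(B)\cdot\lim_{T\to\infty}\mathrm E_T\,\theta(Y_b).$$

*Proof.* The set $B^{\mathrm{rs}}$ of points whose fibre has rational singularities is open, by [El] and properness. Its complement has codimension at least $2$. It lies in $B^\circ$, since its fibres are geometrically normal and connected.

We may assume that the finite places in $S$ are those above a finite set of primes, which includes the ramified primes. Apply 2.5.2 (2) to the Weil restriction to $\mathbf Q$ of $Y|_{B^{\mathrm{rs}}}\to B^{\mathrm{rs}}$. Geometrically this is a product of conjugates of the given morphism, so its fibres have rational singularities.

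Let $p$ be a prime not below $S$. For each $w\mid p$, let $b_w\in U(F_w)$ reduce into $B^{\mathrm{rs}}$. Letting $k\to\infty$ and using the Lang–Weil estimate, we obtain

$$\prod_{w\mid p}\sigma_w(b_w)=1+O(p^{-1/2}).$$

On the other hand, $\sigma_w(b_w)=1+O(p^{-1/2})+\kappa_w(b_w)$, with $\kappa_w\ge0$. Put $c=1/(2[F:\mathbf Q])$. It follows that there is a constant $C$ such that $2\kappa_v(b)\le Cq_v^{-c}$ whenever $v\notin S$ and $b$ reduces into $B^{\mathrm{rs}}$.

Apply 2.2.1 with $A>1/c$, and with $\ell_v$ equal to $0$ on $U(k_v)$ and to $Cq_v^{-c}$ elsewhere. If $b\in B_T\cap U(F)$ reduces into $B^{\mathrm{rs}}$ at every $v\notin S_z$, then

$$0\le\log\Pi_z(b)\le\mathcal L_z(b)+o(1).$$

With (E3), this shows that $\Pi_z-1$ tends to $0$ in probability. The first assertion follows from 2.5.1.

Suppose that $B^{\mathrm{rs}}=B$. Since $Y(F_v)$ is compact, 2.5.2 (1) shows that $\kappa_v$ is bounded for each $v\in S$. Lemma 2.2.1 with $z=1$ then bounds every moment of $\Pi$. As $\theta(Y_b)\ll\Pi(b)R(b)$, every moment of $\theta(Y_b)$ is bounded, and the second assertion follows. ∎

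### 2.6. Examples

**2.6.1. Smooth fibrations.** Formula $(*)$ holds for every smooth projective morphism to $\mathbf P^n$ with admissible fibres, and for every adelic metric. This includes the projective fibre bundles attached to torsors that are only étale-locally trivial, which [CT1] leaves aside.

**2.6.2. Linear systems.** Ordinary double points of dimension at least $2$ are rational singularities. So $(*)$ holds for every Lefschetz pencil whose smooth members are admissible of dimension at least $2$, with $Y$ the blow-up of the base locus. A general pencil of cubic surfaces is an example.

Part (b) applies to the family of all hypersurfaces of degree $e$ in $\mathbf P^N$, for $N\ge3$ and $2\le e\le N$. Here $Y$ is a projective bundle over $\mathbf P^N$. In particular, the constants $\theta$ of all cubic surfaces over $F$ have a limit law, whose mean is $\theta(Y)/\theta(\mathbf P^{19})$.

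**2.6.3. Diagonal hypersurfaces.** Take $F=\mathbf Q$, $n\ge3$ and $2\le e\le n$. Let

$$Y:\quad b_0y_0^e+\dots+b_ny_n^e=0\quad\text{in }\mathbf P^n\times\mathbf P^n,$$

and let $\pi$ be the projection to $b$. The other projection makes $Y$ a $\mathbf P^{n-1}$-bundle over $\mathbf P^n_{\mathbf Z}$. We use this model for the metrics at all primes. The fibres of $\pi$ are geometrically integral in codimension $1$ and reduced in codimension $2$. Some fibres are non-reduced, so part (a) does not apply.

**Proposition 2.6.4.** *For this family,*

$$\lim_{T\to\infty}\mathrm E_T\,\theta(Y_b)=\frac{\theta(Y)}{\theta(\mathbf P^n)}=\frac{\mu_{Y,\infty}(Y(\mathbf R))}{2^n(n+1)\,\zeta(n)} .$$

*Proof.* We check the two hypotheses of 2.5.1. Let $p$ be a place, and put $\varpi=p$ if $p$ is finite and $\varpi=2$ otherwise. For $b\in U(\mathbf Q_p)$, define integers $k_i\ge0$ by

$$\varpi^{-k_i-1}<|b_i|/\|b\|\le\varpi^{-k_i},$$

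where $\|\cdot\|$ is the maximum norm. Put $|k|=\sum k_i$, and let $k_j$ be the largest of the $k_i$.

Apply the automorphisms $(b_i,y_i)\mapsto(u_i^eb_i,u_i^{-1}y_i)$, with $u_i\in\mathbf Z_p^\times$, or with $u_i\in[1/2,1]$ if $p=\infty$. They change $\kappa_p(b)$ by a bounded factor, and they move $b$ through a set of measure $\gg\varpi^{-|k|}$. By Fubini's theorem, $\varpi^{-|k|}\kappa_p(b)$ is therefore at most a constant times the measure of the set of points of $Y(\mathbf Q_p)$ with $|b_j|\ll\varpi^{-k_j}\|b\|$.

This measure is $O(\varpi^{-k_j/(2e)})$. Indeed, the points $y$ with $|y_i|\le\varpi^{-k_j/(2e)}\|y\|$ for all $i\ne j$ have at most this measure. For any other $y$, the linear form $b_j$ has norm $\gg\varpi^{-k_j/2}$ on the hyperplane $\sum y_i^eb_i=0$. The condition then has relative measure $O(\varpi^{-k_j/2})$ in the fibre over $y$.

With $\delta=1/(2e(n+1))$, we thus have $\kappa_p(b)\ll\varpi^{(1-\delta)|k|}$. For $p\notin S$, the same averaging gives $\kappa_p(b)\ll p^{|k|-2}$, since $Y(\mathbf Q_p)\setminus V(\mathbf Z_p)$ has measure $O(p^{-2})$. Interpolating between these bounds, we get for all finite $p$

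$$\kappa_p(b)\ll p^{|k|-3/2-\delta|k|/4}.$$

Moreover $\kappa_p(b)=0$ if $p\notin S$ and $k=0$.

Take $\varepsilon=\delta/8$, and put $w_p(k)=Cp^{|k|-3/2-\delta|k|/8}$ with $C$ large. Let $b$ be a primitive integer vector whose coordinates are non-zero and at most $T$ in absolute value. Then

$$\Pi(b)^{1+\varepsilon}\ll\prod_i\Big(\frac T{|b_i|}\Big)^{1-\delta/2}\ \prod_p\Big(1+\sum_{k\ne0}w_p(k)\prod_i\mathbf 1_{p^{k_i}\mid b_i}\Big).$$

For every $h\ge1$, the sum of $(T/|a|)^{1-\delta/2}$ over the non-zero multiples $a$ of $h$ with $|a|\le T$ is $O(T/h)$. Expanding the product over $p$, we deduce

$$\mathrm E_T\Pi^{1+\varepsilon}\ll\prod_p\Big(1+\sum_{k\ne0}w_p(k)p^{-|k|}\Big)=\prod_p\big(1+O(p^{-3/2})\big)\ll1 .$$

The same expansion gives $\mathrm E_T(\Pi_z-1)\ll z^{-1/2}$. Hence 2.5.1 applies.

Finally, $\theta(Y)=\mu_{Y,\infty}(Y(\mathbf R))/(\zeta(n)\zeta(n+1))$ and $\theta(\mathbf P^n)=2^n(n+1)/\zeta(n+1)$. ∎

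**Remark 2.6.5.** For diagonal cubic surfaces ($n=e=3$), we have $\mathfrak B=\mathrm H^1(G,\operatorname{Pic}Y_{\bar\eta})=\mathbf Z/3$ by [BBL, Lemma 2.1], whereas $Y$ and $\mathbf P^3$ have constant Brauer groups. By uniform integrability, the mean of the volumes $\tau_{Y_b}(Y_b(\mathbf A)^{\operatorname{Br}})$ is therefore $\frac13\,\tau(Y)/\tau(\mathbf P^3)$. So the product formula extends to general fibrations only when the order of the Brauer group is included.
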